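\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\mathsf v}
\newcommand{\h}{\mathsf h}
\newcommand{\ds}{\mathsf d^*}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weighted subsequence sums from Kneser's Theorem]{Representation by weighted subsequence sums: short proofs from Kneser's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with invariant factors $n_1,\ldots,n_r$, and let $\ds(G)=\sum_{i=1}^r(n_i-1)$. Grynkiewicz, Marchan and Ordaz proved that, for $n\geq\ds(G)$, a sequence over $G$ either yields an $n$-setpartition with a large weighted sumset or is concentrated, in a precise sense, in one coset. They also determined the counterexamples to a conjecture of Hamidoune on weighted subsequence sums when there are at least $\frac12|G|$ weights.

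We give short proofs of both theorems in full. The only addition theorem we quote is Kneser's. One exchange lemma and some elementary counting replace the weighted Partition Theorem, the subgroup form of the weighted Erd\H{o}s--Ginzburg--Ziv Theorem, and Kemperman's Structure Theorem.
\end{abstract}

\maketitle

\section{Notation}

Throughout, $G$ is a finite abelian group, written additively. The \emph{stabilizer} of a nonempty set $A\subseteq G$ is $H(A)=\{g\in G: g+A=A\}$. For $H\leq G$, the quotient map is $\phi_H:G\to G/H$. A \emph{coset} is a coset of any subgroup, so singletons and $G$ itself are cosets. The words minimal and maximal refer to inclusion. If $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $n_1|\cdots|n_r$, then $\ds(G)=\sum_{i=1}^r(n_i-1)$.

A \emph{sequence} $S$ is a finite multiset, written as a product of its terms. Its length, sum and set of values are $|S|$, $\sigma(S)$ and $\supp(S)$. The multiplicity of $g$ in $S$ is $\vp_g(S)$, and the largest multiplicity is $\h(S)$. We write $T|S$ when $T$ is a subsequence of $S$, and then $T^{-1}S$ is the complementary subsequence. For $C\subseteq G$, the terms of $S$ lying in $C$ form the subsequence $S_C$. Given a sequence of integers $W=w_1\cdots w_n$, we put
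\[
\Sigma_n(W,S)=\{w_1s_1+\cdots+w_ns_n:\ s_1\cdots s_n|S\}.
\]

An \emph{$n$-setpartition of $S$} is a distribution of all terms of $S$ into nonempty sets $A_1,\ldots,A_n$, no set receiving two equal terms. One exists whenever $\h(S)\leq n\leq|S|$: list equal terms consecutively and deal them out cyclically. A setpartition \emph{in} $S$ is a setpartition of a subsequence of $S$, and it \emph{uses} the terms of that subsequence. Its \emph{weighted sumset} is
\[
\sum_{i=1}^n w_iA_i=\{w_1a_1+\cdots+w_na_n:\ a_i\in A_i\},
\]
an empty sum being $\{0\}$. Translating $S$ merely translates this set.

We call an integer a \emph{unit} if it is coprime to $\exp(G)$, or equivalently to $|G|$. Multiplication by a unit is an automorphism of every subgroup and every quotient of $G$.

\section{Introduction}

The weighted Erd\H{o}s--Ginzburg--Ziv Theorem of Grynkiewicz \cite{wegz} says that $0\in\Sigma_n(W,S)$ if $|W|=n$, $\sigma(W)\equiv0\pmod{\exp(G)}$ and $|S|\geq n+|G|-1$. Hamidoune \cite{ham} had proposed that more is true when multiplicities are bounded and nearly all weights are units.

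\begin{conjecture}\label{conj}
Let $G$ be nontrivial and $n\geq2$. Let $W=w_1\cdots w_n$ be a sequence of integers in which $w_1,\ldots,w_{n-1}$ are units and $\sigma(W)\equiv0\pmod{|G|}$. Let $S$ be a sequence over $G$ with $|S|\geq n+|G|-1$ and $\h(S)\leq n$. Then $\Sigma_n(W,S)$ contains a nontrivial subgroup.
\end{conjecture}

Grynkiewicz, Marchan and Ordaz \cite{gmo} disproved this, and described how it can fail when $n$ is large.

\begin{theorem}[{\cite[Theorem 2.2]{gmo}}]\label{thm-ham}
Assume the hypotheses of Conjecture \ref{conj}, and let $n\geq\frac12|G|$. If $\Sigma_n(W,S)$ contains no nontrivial subgroup, then $G$ is a cyclic $2$-group, $n=|G|-1$, $|\supp(S)|=2$, and
\[
W\equiv x^{(n-1)/2}(-x)^{(n-1)/2}\,0\pmod{|G|}
\]
for some positive integer $x$.
\end{theorem}

Their other principal result is a structure theorem for setpartitions.

\begin{theorem}[{\cite[Theorem 2.4]{gmo}}]\label{thm-main}
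Let $w_1,\ldots,w_n$ be units, where $n\geq\ds(G)$, and let $S'|S$ be sequences over $G$ with $\h(S')\leq n\leq|S'|$. Then some $n$-setpartition $A_1,\ldots,A_n$ in $S$ uses exactly $|S'|$ terms and satisfies one of the following.
\begin{enumerate}
\item[(i)] $|\sum_{i=1}^nw_iA_i|\geq\min\{|G|,\,|S'|-n+1\}$.
\item[(ii)] There is a coset $g+H$, with $H$ proper and nontrivial, such that:
\begin{enumerate}
\item[(a)] $g+H$ meets every $A_i$ and contains every unused term of $S$;
\item[(b)] $A_i\subseteq g+H$ unless $\ds(H)<i\leq\ds(H)+\ds(G/H)$;
\item[(c)] the number $e$ of terms of $S$ outside $g+H$ satisfies $e\leq|G/H|-2$ and $|\sum_{i=1}^nw_iA_i|\geq(e+1)|H|$;
\item[(d)] $\sum_{i=1}^{\ds(H)}w_iA_i=\bigl(\sum_{i=1}^{\ds(H)}w_i\bigr)g+H$.
\end{enumerate}
\end{enumerate}
\end{theorem}

It comes with a supplement that identifies the subgroup.

\begin{theorem}[{\cite[Theorem 2.5]{gmo}}]\label{thm-supp}
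Assume the hypotheses of Theorem \ref{thm-main}. Suppose that $K$ is maximal among the nontrivial subgroups with the following property: for some $K$-coset $C$, there is a $\ds(K)$-setpartition in $S_C$ whose weighted sumset is a $K$-coset and which leaves at least $n-\ds(K)+|S|-|S'|$ terms of $S_C$ unused.
\begin{enumerate}
\item[(i)] If $K=G$, then some $n$-setpartition in $S$ uses exactly $|S'|$ terms and has weighted sumset $G$.
\item[(ii)] If $K\neq G$, then Theorem \ref{thm-main}(ii) holds with $H=K$.
\end{enumerate}
\end{theorem}

These two theorems drive the applications in \cite{gmo}, among them the improvement of a theorem of Gao to sequences of length $|G|+\ds(G)$.

The original proof of Theorem \ref{thm-ham} quotes Kemperman's Structure Theorem and the cases of Conjecture \ref{conj} settled in \cite{wegz}. That of Theorems \ref{thm-main} and \ref{thm-supp} quotes the weighted Partition Theorem, which is assembled from \cite{ccd,hamconj,wegz}. It continues with a simultaneous induction, split into cases according to the output of that theorem. The Partition Theorem also underlies the later treatment in \cite[Chapters 14 and 15]{book}, and the unweighted variant for $n\geq\exp(G)+1$ in \cite{itt}.

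We prove all three theorems without these tools. The point is that a much weaker fact suffices: if no coset $C$ contains more than $n+|C|-1$ terms, then some $n$-setpartition attains the Cauchy--Davenport bound. This is Lemma \ref{lem-key}, whose proof is a single exchange. We apply it inside a \emph{minimal} coset containing many terms, where minimality supplies its hypothesis. Theorem \ref{thm-ham} follows in Section 4. Section 5 gives a short proof of the one property of $\ds(G)$ that we need, and Section 6 proves Theorems \ref{thm-main} and \ref{thm-supp}.

Several ingredients are due to others. Lemma \ref{lem-key} is a consequence of the weighted Partition Theorem, and the exchange that proves it is Grynkiewicz's: without weights, it is the opening step of \cite[Lemma 2.2]{equal}, which draws on \cite[Theorem 14.1]{book}. We need none of the later steps of that argument. From \cite{gmo} we keep the reduction of Theorem \ref{thm-ham} to cyclic groups of prime power order, the idea of comparing setpartitions that differ in the position of one term, and the passage to the quotient by a maximal subgroup as in Theorem \ref{thm-supp}.

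\section{On setpartitions}

Here is the one result that we quote \cite{kneser}; see also \cite[Theorem 6.1]{book}.

\begin{theirtheorem}[Kneser's Theorem]
If $U_1,\ldots,U_k\subseteq G$ are nonempty and $H=H(U_1+\cdots+U_k)$, then
\[
|U_1+\cdots+U_k|\geq|H|+\sum_{i=1}^k\bigl(|U_i+H|-|H|\bigr).
\]
\end{theirtheorem}

\begin{lemma}\label{lem-key}
Let $n\geq1$, let $w_1,\ldots,w_n$ be units, and let $S$ be a sequence over $G$ with $\h(S)\leq n\leq|S|$. Suppose that
\begin{equation}\label{sparse}
|S_C|\leq n+|C|-1
\end{equation}
for every coset $C$. Then $S$ has an $n$-setpartition with $|\sum_{i=1}^nw_iA_i|\geq|S|-n+1$. If $\vp_0(S)=n$, it is enough to assume \eqref{sparse} for subgroups $C$.
\end{lemma}

\begin{proof}
For an $n$-setpartition of $S$, write $X=\sum_{i=1}^nw_iA_i$ and $H=H(X)$. Choose one that maximizes $|X|$ and, subject to this, $\sum_{i=1}^n|A_i+H|$. Suppose that $|X|\leq|S|-n$. Adding the summands one at a time, we find $j\geq2$ for which $Y=\sum_{i<j}w_iA_i$ and $B=w_jA_j$ satisfy $|Y+B|\leq|Y|+|B|-2$. Fix $a\in A_j$, taking $a=0$ if $\vp_0(S)=n$.

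We claim that deleting $a$ from $A_j$ changes neither $X$ nor $A_j+H$. Put $B'=B\setminus\{w_ja\}$ and $K=H(Y+B)\leq H$. Kneser's Theorem gives
\[
|Y+K|+|B+K|-|K|\leq|Y|+|B'|-1,
\]
that is, $|(Y+K)\setminus Y|+|(B+K)\setminus B'|<|K|$. Hence, for all $y\in Y$ and $b\in B$,
\[
|Y\cap(y+K)|+|B'\cap(b+K)|>|K|.
\]
So $B'$ meets $b+K$, and $y+b\in Y+B'$ by the pigeonhole principle. Thus $B'+K=B+K$ and $Y+B'=Y+B$, which proves the claim.

Let $C=a+H$. If some $A_k$ missed $C$, we could move $a$ from $A_j$ to $A_k$. The new sumset would contain $X$, and so equal $X$, while $\sum|A_i+H|$ would increase. Therefore $C$ meets every $A_i$, whence $|A_i+H|-|H|\geq|A_i\setminus C|$. By Kneser's Theorem,
\[
|S|-n\geq|X|\geq|H|+\sum_{i=1}^n|A_i\setminus C|=|C|+|S|-|S_C|,
\]
contrary to \eqref{sparse}.
\end{proof}

\section{On Conjecture \ref{conj}}

\begin{proof}[Proof of Theorem \ref{thm-ham}]
Let $m=|G|$. Discard terms until $|S|=n+m-1\geq3$, keeping three distinct values if $S$ has that many. It suffices to treat this shorter sequence. Put $\Sigma=\Sigma_n(W,S)$. Since $\sigma(W)\equiv0\pmod m$, translating $S$ does not change $\Sigma$. A set containing $0$ contains its own stabilizer, and $\Sigma$ contains no nontrivial subgroup. So Kneser's Theorem gives
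\begin{equation}\label{cd}
0\in U_1+\cdots+U_k\subseteq\Sigma\quad\Longrightarrow\quad|U_1+\cdots+U_k|\geq1+\sum_{i=1}^k(|U_i|-1).
\end{equation}

\emph{Step 1: two values have multiplicity $n$.} Choose a minimal coset $C$ subject to $|C|>1$ and $|S_C|\geq n+|C|-1$; the coset $G$ satisfies both conditions. Translate so that $0$ is a most frequent term of $S_C$. Then $C$ is a subgroup.

Suppose that no nonzero element of $C$ has multiplicity $n$. Set one copy of $0$ aside, and let $T$ consist of $n+|C|-2$ of the remaining terms of $S_C$. Every coset $D\subseteq C$ has $|T_D|\leq(n-1)+|D|-1$. This is clear for singletons and for $C$, and follows from minimality otherwise. Lemma \ref{lem-key} yields a setpartition of $T$ with $\sum_{i=1}^{n-1}w_iA_i=C$. Giving the weight $w_n$ to the spare $0$, we get $C\subseteq\Sigma$, a contradiction. Hence $0^ny^n|S$ for some $y\neq0$.

\medskip
\emph{Step 2: the group and the last weight.} The set $\sum_{i<n}\{0,w_iy\}$ lies in $\Sigma$, so it is a proper subset of $\langle y\rangle$. By \eqref{cd} it has at least $n\geq m/2$ elements. Thus $\langle y\rangle=G$. We take $G=\Z/m\Z$ and $y=1$, and read the weights modulo $m$.

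There are $r=m-n-1\leq n-1$ terms of $S$ other than $0$ and $1$. Start with $A_1=\cdots=A_n=\{0,1\}$, and put these terms, in any way, into $r$ different sets among $A_1,\ldots,A_{n-1}$. Then $\sum_{i<n}(|A_i|-1)=m-2$, so \eqref{cd} gives
\[
m-1\geq|\Sigma|\geq m-2+|\{0,w_n\}|.
\]
Hence $w_n=0$, and $\Sigma$ misses exactly one element. That element is nonzero and lies in every nontrivial subgroup, so $m$ is a prime power. The units $w_1,\ldots,w_{n-1}$ have sum $0$, and $0<n-1<m$, so they are not all equal. In particular, $n\geq3$. The same count, with a set $U$ in place of the first two summands, shows that
\begin{equation}\label{pair}
0\in U\ \text{ and }\ U+\sum_{i=3}^{n}w_iA_i\subseteq\Sigma\quad\Longrightarrow\quad|U|\leq|A_1|+|A_2|-1.
\end{equation}

\emph{Step 3: $r=0$.} If $r=n-1$, then $m=2n$ is a power of $2$ and $n$ is even. But then $w_1+\cdots+w_{n-1}$ is odd, which is impossible.

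Suppose that $1\leq r\leq n-2$, so that $m=n+r+1\geq5$. After reordering the weights and multiplying them all by a unit, we have $w_1=1$ and $w_2=b\neq1$. Arrange that $A_1=\{0,1\}$ and that $A=A_2$ has three elements. Since $A_1$ and $A_2$ may be interchanged, \eqref{pair} applies to
\[
U=\bigl(\{0,1\}+bA\bigr)\cup\bigl(A+\{0,b\}\bigr)
\]
and gives $|U|\leq4$. From $|\{0,1\}+bA|\leq4$ we see that $bA$ consists of three consecutive residues, so $U$ consists of four consecutive residues. Also $U\cap(U+b)\supseteq A+b$ has at least three elements. For $m\geq6$, this forces $b\in\{0,1,-1\}$, and so $b=-1$. For $m=5$ we have $n=3$, and $b=-1$ because $w_1+w_2=0$.

Consequently $U=-U$ and $-1,0,1\in U$. Being four consecutive residues, $U$ contains $2$ or $-2$, and hence both. This gives $|U|\geq5$, a contradiction.

\medskip
We now have $S=0^n1^n$ and $n=m-1$. By \eqref{pair}, the set $\{0,w_1\}+\{0,w_2\}$ has at most three elements, so $w_2=\pm w_1$. The order of the units was arbitrary, so they all equal $\pm x$, where $x=w_1$. Their sum is $0$ and there are fewer than $m$ of them, so the two signs occur equally often. Thus $n$ is odd, and the prime power $m=n+1$ is a power of $2$.
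\end{proof}

\section{On $\ds(G)$}

The next inequality is \cite[Lemma 4.1]{gmo}. We prove it by comparing products of invariant factors. The final passage from products to sums is a classical majorization argument.

\begin{lemma}\label{lem-d}
For every $H\leq G$, we have $\ds(H)+\ds(G/H)\leq\ds(G)$.
\end{lemma}

\begin{proof}
Let $a_1\geq\cdots\geq a_s$ be the invariant factors of $G$, and let $b_1\geq\cdots\geq b_s$ be those of $H$ and of $G/H$ merged into one list. Both lists are padded with $1$'s to a common length.

Fix $k\leq s$. Each of $b_1,\ldots,b_k$ corresponds to a cyclic summand of $H$ or of $G/H$. Take a generator of each, lifted to $G$ in the second case, and let $M$ be the subgroup they generate. Then $|M|=|M\cap H|\,|\phi_H(M)|\geq b_1\cdots b_k$. On the other hand, $M$ has at most $k$ nontrivial invariant factors, and the $i$th largest divides $a_i$. (Indeed, the number of them divisible by a prime power $p^j$ is the $p$-rank of $p^{j-1}M\leq p^{j-1}G$.) Hence $a_1\cdots a_k\geq b_1\cdots b_k$.

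Put $b_{s+1}=0$. The inequality $x-1\geq\log x$ and summation by parts give
\[
\sum_{i=1}^s(a_i-b_i)\geq\sum_{i=1}^sb_i\log\frac{a_i}{b_i}=\sum_{k=1}^s(b_k-b_{k+1})\log\frac{a_1\cdots a_k}{b_1\cdots b_k}\geq0.
\]
The left side is $\ds(G)-\ds(H)-\ds(G/H)$.
\end{proof}

\section{Theorems \ref{thm-main} and \ref{thm-supp}}

In this section, $S$ is a sequence over $G$ and all weights are units. We first record that setpartitions can be resized greedily, which lets us ignore $S'$ until the end. For finer results of the same kind as part (1), see \cite{hyper}.

\begin{lemma}\label{lem-size}
Let $A_1,\ldots,A_n$ be a setpartition in $S$.
\begin{enumerate}
\item If $|\sum w_iA_i|\geq q\geq1$, then there are nonempty sets $A_i'\subseteq A_i$ that use at most $n+q-1$ terms and satisfy $|\sum w_iA_i'|\geq q$.
\item If $S'|S$ has $\h(S')\leq n$ and the $A_i$ use at most $|S'|$ terms, then they can be enlarged to a setpartition in $S$ using exactly $|S'|$ terms.
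\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with one element of each $A_i$. Examine the other elements of $A_1$, then those of $A_2$, and so on, restoring an element only if this enlarges the current weighted sumset. Once $A_j$ has been examined, that sumset is a translate of $\sum_{i\leq j}w_iA_i$. So its size eventually reaches $q$ or more. Stop at that point; at most $q-1$ elements have been restored.

(2) While fewer than $|S'|$ terms are used, some $g$ is used fewer than $\vp_g(S')\leq n$ times. Add an unused copy of $g$ to a set that does not contain $g$.
\end{proof}

Fix weights $w_1,\ldots,w_{\ds(G)}$. Let $C$ be an $H$-coset and let $t\geq\ds(H)$. We call $C$ \emph{$t$-rich} if there is a setpartition $B_1,\ldots,B_t$ in $S_C$ such that
\[
\sum_{i=1}^{\ds(H)}w_iB_i\quad\text{is an $H$-coset.}
\]
Such a setpartition is a \emph{witness}. For example, $\{g\}$ is $t$-rich exactly when $\vp_g(S)\geq t$. Applying Lemma \ref{lem-size}(1) to the first $\ds(H)$ sets and shrinking the others to singletons, we see that
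\begin{equation}\label{small}
\text{a $t$-rich coset $C$ has a witness using at most $t+|C|-1$ terms.}
\end{equation}
The next lemma describes maximal rich cosets, and the one after it produces rich cosets.

\begin{lemma}\label{lem-max}
Let $t\geq\ds(G)$, and let $C=g+H\neq G$ be a maximal $t$-rich coset, with any witness $B_1,\ldots,B_t$. Let $e$ be the number of terms of $S$ outside $C$. Then $e\leq|G/H|-2$. Moreover, these $e$ terms can be inserted into the sets $B_i$ with $\ds(H)<i\leq\ds(H)+\ds(G/H)$ so that the resulting setpartition $A_1,\ldots,A_t$ satisfies
\[
\Bigl|\sum_{i=1}^{\ds(H)+\ds(G/H)}w_iA_i\Bigr|\geq(e+1)|H|.
\]
\end{lemma}

\begin{proof}
Translate so that $C=H$. If some subgroup $L>H$ has $|S_{L\setminus H}|\geq|L/H|-1$, take a minimal such $L$, and let $T$ consist of exactly $|L/H|-1$ terms of $S_{L\setminus H}$. Otherwise, let $L=G$ and $T=S_{G\setminus H}$. In both cases,
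\begin{equation}\label{thin}
|T_M|\leq|M/H|-1\quad\text{whenever }H\leq M\leq L.
\end{equation}
Put $k=\ds(H)$ and $d=\ds(L/H)\geq1$. By Lemma \ref{lem-d}, $k+d\leq\ds(L)\leq t$.

By \eqref{thin}, a nonzero $x\in L/H$ occurs at most $\ord(x)-1\leq d$ times in $\phi_H(T)$. By \eqref{thin} again, the last assertion of Lemma \ref{lem-key} applies to the sequence $0^d\phi_H(T)$ over $L/H$. It gives a setpartition $D_1,\ldots,D_d$ of this sequence with
\[
\Bigl|\sum_{i=1}^dw_{k+i}D_i\Bigr|\geq|T|+1,
\]
and necessarily $0\in D_i$ for all $i$. Insert into $B_{k+i}$ the terms of $T$ corresponding to $D_i\setminus\{0\}$. The new sets satisfy $\phi_H(A_{k+i})=D_i$, and the first $k$ sets still have weighted sumset $H$. Therefore
\[
\Bigl|\sum_{i=1}^{k+d}w_iA_i\Bigr|\geq(|T|+1)|H|.
\]

In the first case, all the $A_i$ lie in $L$ and this sumset is $L$. Since $k+d\leq\ds(L)$, the subgroup $L$ is then $t$-rich, contrary to maximality. So we are in the second case, where $L=G$ and $|T|=e\leq|G/H|-2$.
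\end{proof}

\begin{lemma}\label{lem-min}
Let $t\geq\ds(G)$. If $C$ is a minimal coset subject to $|S_C|\geq t+|C|-1$, then $C$ is $t$-rich.
\end{lemma}

\begin{proof}
We use induction on $|C|$, the case $|C|=1$ being clear. By translating, discarding the terms outside $C$, and passing to a subgroup, we may assume that $C=G$. Put $d=\ds(G)\geq1$. It suffices to show that $G$ is $d$-rich. Indeed, a witness as in \eqref{small} then leaves at least $t-d$ terms unused, and we can append these as singletons.

If no coset $D\neq G$ has $|S_D|\geq d+|D|-1$, then Lemma \ref{lem-key}, applied to any $d+|G|-1$ terms of $S$, shows that $G$ is $d$-rich. Otherwise, a minimal such coset is $d$-rich by induction, so there is a maximal $d$-rich coset $E$. If $E\neq G$, then Lemma \ref{lem-max} gives
\[
|S_E|\geq(t+|G|-1)-\bigl(|G|/|E|-2\bigr)\geq t+|E|,
\]
since $(|E|-1)(|G|/|E|-1)\geq0$. This contradicts the minimality of $C$. Hence $E=G$.
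\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that (i) cannot be achieved. Then $G$ is nontrivial and $n\geq1$. By the two parts of Lemma \ref{lem-size}, every $n$-setpartition in $S$, however many terms it uses, satisfies
\begin{equation}\label{fail}
\Bigl|\sum_{i=1}^nw_iA_i\Bigr|<\min\{|G|,\,|S'|-n+1\}.
\end{equation}
By Lemma \ref{lem-key}, some coset violates \eqref{sparse} for $S'$, and hence for $S$. So Lemma \ref{lem-min} provides an $n$-rich coset. Let $C=g+H$ be a maximal one. By \eqref{fail}, $H\neq G$.

Take a witness as in \eqref{small} and apply Lemma \ref{lem-max} with $t=n$. We obtain an $n$-setpartition in $S$ that satisfies (a)--(d) and uses at most $n+|H|-1+e$ terms. By (c) and \eqref{fail},
\[
|S'|\geq n+(e+1)|H|\geq n+|H|+e.
\]
Thus $H$ is nontrivial, for otherwise $\h(S')\leq n$ would give $|S'|\leq n+e$. The same inequality allows us to enlarge the setpartition to exactly $|S'|$ terms by Lemma \ref{lem-size}(2). All terms outside $C$ were already used, so the new terms lie in $C$, and (a)--(d) remain true.
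\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-supp}]
Put $t=n+|S|-|S'|$. The property required of $K$ says exactly that some $K$-coset $C$ is $t$-rich. Since $K$ is maximal, so is $C$. Take a witness and, if $K\neq G$, insert the terms outside $C$ by Lemma \ref{lem-max}. By Lemma \ref{lem-d}, this affects only the first $n$ sets. Discard the other $t-n$ sets. At most $|S|-(t-n)=|S'|$ terms are now used, so Lemma \ref{lem-size}(2) brings their number to exactly $|S'|$, adding only terms from $C$. If $K=G$, the weighted sumset is $G$. Otherwise, (a)--(d) hold with $H=K$.
\end{proof}

\end{document}
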